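\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Chronology protection in open (2+1)-dimensional universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{83C80, 53C50, 35F21}

\begin{abstract}
We prove that a simply connected, geodesically complete three-dimensional spacetime with an asymptotically conical end has a globally hyperbolic domain of outer communications if it satisfies the weak energy condition. No symmetry, initial surface or causality condition is assumed. If the spacetime is stationary or periodic in time, all of it is globally hyperbolic. For smooth matter, this proves the conjecture that physical sources in an open (2+1)-dimensional universe produce no closed timelike curves, except possibly for curves behind the horizon of a non-periodic source. The proof constructs a Lorentzian distance function from a cylinder around the source and obtains a spacelike disc from its gradient flow.
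\end{abstract}

\maketitle

\section{Introduction}

In (2+1)-dimensional gravity, the field outside a bounded source is a flat cone with a time shift \cite{DJH84}. If this spinning cone is continued up to its axis, small circles around the axis become closed timelike curves (CTCs). Such curves also arise from a pair of fast spinless particles \cite{Gott}. The first example is singular, and in the second the CTCs extend to infinity \cite{DJH92}. These observations led to the conjecture that an open (2+1)-dimensional universe with a physical energy-momentum tensor and with good behaviour at infinity contains no CTCs; see the introductions of \cite{MS93,Ti}.

The conjecture is known in several special cases. Carroll, Farhi, Guth and Olum showed that Gott pairs cannot be created in an open universe with timelike total momentum \cite{CFGO}, and Tiglio gave a related argument for more general matter \cite{Ti}. Menotti and Seminara proved the conjecture for stationary, rotationally symmetric sources that obey the weak energy condition \cite{MS93,MS94}. Their method extends to stationary sources without rotational symmetry if a certain Fermi--Walker frame never degenerates \cite{MS94b}. Raeymaekers treated the stationary, rotationally symmetric case under the null energy condition and with a negative cosmological constant \cite{Ra}.

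The general theorems of Tipler \cite{Tip} and Hawking \cite{Haw} concern CTCs that form to the future of a partial Cauchy surface. They do not apply to a source that has always contained CTCs, since such a surface need not exist. The recent criterion in \cite{Zh} assumes a global null foliation instead. Moreover, completeness and energy conditions alone cannot suffice: there are complete metrics on $\R^3$ that satisfy the dominant energy condition and have CTCs through every point \cite{Na}. The difficulty is to use a condition at infinity to control an interior whose causal structure is unknown.

Our setting resembles that of Barbot and Meusburger \cite{BM}. In their study of flat spacetimes with spinning particles, they cut along timelike cylinders around the regions with CTCs, and let these regions enter only through the geodesics that cross the cylinders. We consider an arbitrary smooth source. We surround it by a convex timelike cylinder and probe it with the geodesics that start from this cylinder. Unlike in \cite{BM}, these geodesics are spacelike.

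In this article, we prove that \emph{the domain of outer communications of a simply connected, geodesically complete, asymptotically conical (2+1)-dimensional spacetime that satisfies the weak energy condition is globally hyperbolic} (Theorem \ref{main}). The source may depend on time, have no symmetry, and spread at any speed bounded away from that of light.

The main step is a Lorentzian version of the theorem of Cheeger and Gromoll on the concavity of the distance from a convex boundary \cite{CG}. Spacelike geodesics do not minimise length, so this distance cannot be defined as an infimum. We construct it by continuation and show that the convexity of its level sets is exactly what allows the continuation to proceed. Several tools are borrowed: Riccati comparison in indefinite signature \cite{AH}, the description of semiconcave solutions of Hamilton--Jacobi equations as minima of smooth families \cite{Be,CS}, smoothing of concave functions \cite{GW}, and flows that preserve a cone field \cite{Hi}. Convex functions on spacetimes were studied in \cite{GI}. Once a spacelike surface has been found, we conclude with a focusing argument of Tipler's type.

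The last part of the article contains the consequences for observers and sources. A source must be larger than the radius at which its exterior field would contain closed causal curves. Stationary and time-periodic universes are globally hyperbolic as a whole, which removes rotational symmetry from the theorem of Menotti and Seminara. For a non-periodic source, we do not exclude CTCs behind a horizon.

\section{The model: an open universe with a conical end}

\subsection{Definition}

Let $(M,g)$ be a smooth, connected, time-oriented Lorentzian three-manifold of signature $(-++)$. We write $\la\cdot,\cdot\ra$ for $g$ and use it to identify vectors and covectors. The norm $|\cdot|$ refers to an auxiliary Riemannian metric or to a chart.

A symmetric bilinear form $Q$ on a Lorentzian vector space is called \emph{spatially positive} if $Q(w,w)>0$ for all $w\ne0$ with $\la w,w\ra\ge0$. It is \emph{spatially negative} if $-Q$ is spatially positive. Both conditions are open and convex.

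The \emph{weak energy condition} requires the Einstein tensor to be non-negative on causal vectors. In dimension three, its value on a unit timelike vector is the sectional curvature of the orthogonal plane. The condition therefore implies
\begin{equation}\label{wec}
\la \operatorname{Rm}(w,\nu)\nu,w\ra\ge0\qquad\text{if }\ \la\nu,\nu\ra=1,\quad \la\nu,w\ra=0,\quad \la w,w\ra\ge0 .
\end{equation}

Denote by $g_0=-dt^2+dr^2+r^2d\theta^2$, $\theta\in\R/\theta_0\Z$, the flat cone of angle $\theta_0>0$.

\begin{defi}\label{open}
An \emph{open universe} is a simply connected, geodesically complete spacetime $(M,g)$ that satisfies the weak energy condition and contains a closed embedded copy of a region $E_0=\{r\ge R_0+\beta|t|\}$ of the cone, with $R_0>0$ and $0\le\beta<1$, such that
$$|g-g_0|+r\,|\nabla^{g_0}g|\to0\qquad\text{as }r\to\infty,\text{ uniformly on }E_0 .$$
Here the norms are those of $dt^2+dr^2+r^2d\theta^2$.
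\end{defi}

The asymptotic condition holds in particular for the spinning cone
\begin{equation}\label{spin}
g=-(dt+r_0\,d\theta)^2+dr^2+r^2d\theta^2 ,
\end{equation}
whose circles are timelike for $r$ smaller than the \emph{CTC radius} $|r_0|$. Nothing is assumed about causality in $M\setminus E_0$, nor that this set is spatially compact.

\subsection{The exterior region and its boundary}

Fix $\alpha\in(\beta,1)$ and a large number $R$. Put $\psi=r^2-\alpha^2t^2$ and $\rho(t)=\sqrt{R^2+\alpha^2t^2}$. We define the exterior region, its boundary and the interior region by
$$E=\{\psi\ge R^2\}\subset E_0,\qquad T=\{r=\rho(t)\},\qquad W=\overline{M\setminus E}.$$
On $E$ we have $r\ge R$ and $r\ge\alpha|t|$. After rescaling by $1/r$, the $1$-jet of $g$ is uniformly close to that of $g_0$. For $g_0$ one has
$$\nabla\psi=2r\partial_r+2\alpha^2t\partial_t,\qquad \Hess\psi=2(dr^2+r^2d\theta^2-\alpha^2dt^2),$$
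and the derivative of $t/r$ along $\nabla\psi$ is $-2(1-\alpha^2)t/r$. Hence $g$ has the following properties if $R$ is large.

\begin{enumerate}
\item[(E1)] On a neighbourhood of $E$, $\nabla\psi$ is spacelike and $\Hess\psi$ is spatially positive. In particular, $T$ is timelike. We denote by $n$ its unit normal pointing into $W$.
\item[(E2)] The circles $t=\mathrm{const}$ in $T$ are spacelike. Their acceleration is spacelike and has positive product with $n$.
\item[(E3)] The lines $\theta=\mathrm{const}$ in $T$ are timelike. On $E$, $\partial_t$ is timelike and future directed, and $|dr|\le\frac32|dt|$ on causal vectors.
\item[(E4)] The integral curves of $\nabla\psi$ that start in a compact subset of $T$ go to infinity and satisfy $|t|\le r/2+C$ for a constant $C$.
\end{enumerate}

The \emph{domain of outer communications} is $\cD=I^+(E)\cap I^-(E)$. By following outgoing radial timelike curves, one sees that it contains $E$ and does not depend on $\alpha$ or on the large number $R$.

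\subsection{Rays and focal points}

A \emph{datum} is a smooth function $f=f(t)$ on $T$ that tends to $+\infty$ as $|t|\to\infty$. As its gradient in $T$ is timelike or zero, the vector
$$\xi=\nabla^Tf+\sqrt{1-\la\nabla^Tf,\nabla^Tf\ra}\;n$$
is a well-defined spacelike unit vector. By completeness, we can define on $\Lambda=T\times\R$
$$\Phi(y,s)=\exp_y\big((s-f(y))\,\xi(y)\big),\qquad \nu=\partial_s\Phi .$$
The Gauss lemma gives
\begin{equation}\label{gauss}
\la\nu,d\Phi\ra=ds .
\end{equation}
We call the curves $s\mapsto\Phi(y,s)$, $s\ge f(y)$, \emph{rays} and the points $(y,f(y))$ \emph{initial}. A point $z=(y,s)$ lies \emph{over} $\Phi(z)$, and we write $z^\delta=(y,s-\delta)$. It is \emph{focal} if $d\Phi$ is singular at $z$. Near a non-focal point, $s\circ\Phi^{-1}$ is a smooth function with gradient $\nu$, which we call the \emph{branch} at $z$. The branch at the initial points is denoted by $u_0$. It satisfies $u_0|_T=f$.

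At a non-focal point, let $S=-\nabla\nu$ be the shape operator on the Lorentzian plane $\nu^\perp$. The form $\la S\cdot,\cdot\ra$ is the restriction to $\nu^\perp$ of minus the Hessian of the branch. Choose a null frame $k_\pm$ of $\nu^\perp$, parallel along the ray, with $\la k_+,k_-\ra=1$, and put
$$a_\pm=\la Sk_\pm,k_\pm\ra,\qquad a_0=\la Sk_+,k_-\ra .$$
Then $S$ is spatially positive if and only if $a_\pm>0$ and $\kappa:=a_0+\sqrt{a_+a_-}>0$. We say that $f$ is \emph{admissible} at $y$ if this holds at $(y,f(y))$.

\begin{lemma}\label{riccati}
Let $f$ be admissible at $y$, and let $\kappa_0$ be the initial value of $\kappa$.
\begin{enumerate}
\item The ray from $y$ has a first focal point $(y,s_*(y))$. The function $s_*$ is continuous, and $s_*(y)\le f(y)+1/\kappa_0$.
\item $S$ is spatially positive for $f(y)\le s<s_*(y)$.
\item At $(y,s_*(y))$, the kernel of $d\Phi$ is a line, and the derivative of $\nu$ along this line is spacelike and non-zero.
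\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the Jacobi tensor along the ray, with $A'=-SA$ and initial value the identity. Put $J=\det A$, so that $J'=-2a_0J$. The Riccati equation $S'=S^2+\operatorname{Rm}(\cdot,\nu)\nu$ reads
$$a_\pm'=2a_0a_\pm+q_\pm,\qquad a_0'=a_0^2+a_+a_-+q_0 ,$$
where $q_\pm\ge0$ and $q_0+\sqrt{q_+q_-}\ge0$ by \eqref{wec}. Thus $(Ja_\pm)'\ge0$, and $a_\pm$ remain positive as long as $J>0$. The inequality between arithmetic and geometric means gives
$$(\sqrt{a_+a_-})'\ge2a_0\sqrt{a_+a_-}+\sqrt{q_+q_-},$$
and hence $\kappa'\ge\kappa^2$. This proves (2) and the bound in (1).

The self-adjoint operator $B=JS=-A'\operatorname{adj}A$ extends smoothly to $s_*$, where it still satisfies $\la Bk_\pm,k_\pm\ra>0$. So $A$ and $B$ have rank one at $s_*$, and $B=\la e,\cdot\ra e$ with $\la e,k_\pm\ra\ne0$. In particular, $e$ is not null. Since $\la e,e\ra=\operatorname{tr}B=-J'(s_*)\ge0$, it is spacelike and $J'(s_*)<0$. This gives the continuity of $s_*$. Finally, $A'(\ker A)=\operatorname{im}B=\R e$.
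\end{proof}

We denote by $P$ the set of points $(y,s)$ such that $f$ is admissible at $y$ and $f(y)\le s\le s_*(y)$. If $f$ is admissible on $\{f\le\sigma\}$, then $P\cap\{s\le\sigma\}$ is compact.

\subsection{Generating families}\label{families}

Near a focal point $z_0\in P$, the branch is replaced by a family of functions. Take a small surface through $\Phi(z_0)$ orthogonal to $\nu(z_0)$. By \eqref{gauss} and Lemma \ref{riccati}(3), the covectors $\nu$ over it restrict to a Lagrangian germ in its cotangent bundle, whose projection has corank one. Such a germ has a generating family with one parameter $\eta$ \cite[\S19]{AGV}, which we normalise so that its critical value is $s$. Extend each function of this family to a solution $F(\cdot,\eta)$ of $\la\nabla F,\nabla F\ra=1$ with gradient close to $\nu(z_0)$. Differentiation in $\eta$ gives
\begin{equation}\label{Feta}
\la\nabla F,\nabla F_\eta\ra=0,\qquad \la\nabla F,\nabla F_{\eta\eta}\ra=-\la\nabla F_\eta,\nabla F_\eta\ra .
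\end{equation}
By the first identity, a neighbourhood of $z_0$ in $\Lambda$ is identified with $\{(x,\eta)\mid F_\eta=0\}$, with $\Phi=x$, $\nu=\nabla F$ and $s=F$. The focal points are the zeros of $F_{\eta\eta}$.

By Lemma \ref{riccati}(3), $\nabla F_\eta$ is spacelike and non-zero if the domain of $F$ is small. This has two consequences. First, $F_{\eta\eta}$ decreases strictly along rays, so that $P$ is given locally by $F_{\eta\eta}\ge0$. Second, the chords of the curves $\eta\mapsto\nabla F(x,\eta)$ are spacelike. As these curves consist of unit vectors, this means that
\begin{equation}\label{chord}
\la\nabla F(x,\eta),\nabla F(x,\eta')\ra<1\qquad\text{for }\eta\ne\eta' .
\end{equation}
At a non-focal point, we regard the branch as a generating family without parameter.

\section{The distance from the boundary}

\subsection{Definition}

We want to extend $u_0$ into $W$ by following each ray until it collides with another one or focuses. Recall that $p$ is a \emph{supergradient} of $u$ at $x$ if $u(\exp_xw)\le u(x)+\la p,w\ra+o(|w|)$. We will use the following consequence of the mean value inequality for Dini derivatives.

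\begin{enumerate}
\item[(M)] If a continuous function $u$ has at each point of a curve $\gamma$ a supergradient $p$ with $\la p,\dot\gamma\ra\le1$, then $\tau-u(\gamma(\tau))$ is non-decreasing. If this function is constant, all supergradients at interior points of $\gamma$ satisfy $\la p,\dot\gamma\ra=1$.
\end{enumerate}

Given a subset $Z\subset P$, we call $z\in Z$ \emph{separated} if two conditions hold:
\begin{itemize}
\item $\la\nu(z),\nu(z')\ra<1$ for every other point $z'\in Z$ over $\Phi(z)$;
\item $\Phi(z)\notin T$ unless $z$ is initial.
\end{itemize}

\begin{defi}
Let $f$ be admissible on $\{f\le\sigma\}$. A \emph{sweep of height $\sigma$} consists of a continuous function $u:W\to(-\infty,\sigma]$ and a compact set $Z\subset P$ with the following properties.
\begin{enumerate}
\item[(S1)] $Z$ contains the initial points with $f\le\sigma$. With $(y,s)$ it contains $(y,s')$ for $f(y)\le s'\le s$. Moreover, $\Phi(Z)\subset W$ and $u\circ\Phi=s$ on $Z$.
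\item[(S2)] The set $U=\{u<\sigma\}$ is contained in $\Phi(Z)$.
\item[(S3)] Every $z\in Z$ with $s(z)<\sigma$ is separated, and $\nu(z)$ is a supergradient of $u$ at $\Phi(z)$.
\end{enumerate}
\end{defi}

It follows that $u=\min(f,\sigma)$ on $T$. Outside $U$, the zero vector is a supergradient. We also note:

\begin{enumerate}
\item[(B)] Suppose that $z\in Z$ is non-focal, that $s(z)<\sigma$, and that no other point of $Z$ lies over $\Phi(z)$. Then $u$ coincides with the branch at $z$ near $\Phi(z)$, and $Z$ contains all nearby points of $\Lambda$ that lie over $W$.
\end{enumerate}

This follows from (S2) and the compactness of $Z$. It applies to the initial points with $s<\sigma$. It also applies to every $z\in Z$ that is not the last point of $Z$ on its ray. Indeed, $u$ increases at unit rate along the ray after $z$, so a supergradient $\nu(z')$ must satisfy $\la\nu(z'),\nu(z)\ra\ge1$, and then $z'=z$.

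\subsection{Concavity}

In this subsection, $(u,Z)$ is a sweep of height $\sigma$.

\begin{lemma}\label{compare}
Let $z_0\in Z$ be separated, and let $F$ be a generating family whose domain contains $z_0=(x_0,\eta_0)$. Then $u(x)\le F(x,\eta)$ for all $(x,\eta)$ close to $(x_0,\eta_0)$ with $x\in W$.
\end{lemma}

\begin{proof}
For $(x,\eta)$ close to $(x_0,\eta_0)$ and $z'\in Z$ over $x$, we have $\la\nu(z'),\nabla F(x,\eta)\ra\le1$. If $z'$ is in the domain of $F$, this follows from \eqref{chord}. Otherwise it follows from the separation of $z_0$ and the compactness of $Z$. By (M), $F(\cdot,\eta)-u$ is non-decreasing along the integral curves of $\nabla F(\cdot,\eta)$ near $x_0$.

If $z_0$ is initial, then $F=u_0$ and these curves start on $T$, where $u\le f$. Otherwise fix a small $\delta>0$. By (B), $u$ equals the branch at $z_0^\delta$ near $\Phi(z_0^\delta)$. If $F$ has a parameter, then $F_{\eta\eta}(z_0^\delta)>0$, and this branch is the local minimum of $F$ in $\eta$. In either case, $u\le F(\cdot,\eta)$ near $\Phi(z_0^\delta)$ for $\eta$ close to $\eta_0$. Flowing for time $\delta$ gives the claim.
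\end{proof}

\begin{lemma}\label{concave}
There are constants $K,c,C>0$ such that $v=-e^{-Ku}$ satisfies
\begin{equation}\label{conc}
(v\circ\gamma)''\le-c|\dot\gamma|^2+C\max\big(0,-\la\dot\gamma,\dot\gamma\ra\big)+C|\nabla_{\dot\gamma}\dot\gamma|
\end{equation}
in the sense of distributions for every smooth curve $\gamma$ in $U$. For curves in $W$, the inequality holds with $c=0$.
\end{lemma}

\begin{proof}
For each $z\in Z$ with $s(z)<\sigma$, we construct a smooth function $\varphi\ge u$ near $\Phi(z)$, with equality and gradient $\nu(z)$ at $\Phi(z)$, whose Hessian there is spatially negative on $\nu(z)^\perp$. It suffices to do this, with locally uniform bounds, for $z$ near a given point $z_0$ of the compact set $Z$.

If $z_0$ is not focal, we take the branch and use Lemmas \ref{riccati}(2) and \ref{compare}. If $z_0$ is focal, write $z=(x_1,\eta_1)$ and let $\ell=d_xF_\eta(z)$. In normal coordinates at $x_1$, put
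$$\varphi(x)=F\big(x,\eta_1-N\ell(x-x_1)\big).$$
Then $\varphi\ge u$ by Lemma \ref{compare}, and at $x_1$
$$\Hess\varphi=\Hess_xF-(2N-N^2F_{\eta\eta})\,\ell\otimes\ell .$$
As $\ell$ is spacelike and orthogonal to $\nu$, its kernel in $\nu^\perp$ is a timelike line. For large $N$, the form $\Hess_xF-N\ell\otimes\ell$ is therefore spatially negative on $\nu^\perp$ at $z_0$. For $z$ near $z_0$ we have $F_{\eta\eta}\le1/N$, and $\varphi$ is as required.

By compactness, there is a $K$ such that the forms $\Hess\varphi-K\,d\varphi\otimes d\varphi$ lie in a compact set of forms that are spatially negative on the whole tangent space. The functions $-e^{-K\varphi}$ then satisfy \eqref{conc} at the point of contact, with uniform constants. Outside $U$, a constant function touches $v$ from above. So $v\circ\gamma$ has an upper barrier satisfying the inequality at every point, which implies the distributional inequality.
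\end{proof}

In particular, $u$ is locally semiconcave on $W$. Limits of supergradients are therefore supergradients, and $\nu(z)$ is a supergradient also for the non-initial points $z\in Z$ with $s(z)=\sigma$. The next lemma shows that separation survives at this top level. It is the reason why a sweep can always be continued.

\begin{lemma}\label{top}
Every point of $Z$ is separated.
\end{lemma}

\begin{proof}
1. Suppose that $z\in Z$ is not initial, that $s(z)=\sigma$ and that $x=\Phi(z)\in T$. Let $\gamma$ be the circle $t=\mathrm{const}$ through $x=\gamma(0)$, parametrised by arc length. Then $u=\sigma$ on $\gamma$. For small $\tau$, the geodesic from $x$ to $\gamma(\tau)$ is spacelike, and it lies in $W$ by (E1). As $v$ is concave along it,
$$0\le\la\nu(z),\exp_x^{-1}\gamma(\tau)\ra=\tau\la\nu(z),\dot\gamma\ra+\tfrac12\tau^2\la\nu(z),\nabla_{\dot\gamma}\dot\gamma\ra+o(\tau^2).$$
So $\nu(z)$ lies in the Lorentzian plane normal to $\gamma$, in the same component of the set of spacelike vectors as $\nabla_{\dot\gamma}\dot\gamma$. By (E2), $\la\nu(z),n\ra>0$. This is impossible, since the ray arrives from $W$.

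\medskip
2. Let $z_1\ne z_2$ be points of $Z$ with $s=\sigma$ over the same point $x$, and put $\nu_i=\nu(z_i)$. By the first step, $x\notin T$. We have $\nu_1\ne\nu_2$, because a ray is recovered by following the geodesic back to its first intersection with $T$. As $\nu_2$ is a supergradient at $x$ and $u(\Phi(z_1^\delta))=\sigma-\delta$, we have $\la\nu_1,\nu_2\ra\le1$.

Suppose that equality holds. Then $k=\nu_1-\nu_2$ is null and orthogonal to $\nu_1$. For small $\delta>0$, consider the curve
$$\gamma(\tau)=\exp_x\big(-\delta\nu_1+\tau\delta k\big),\qquad0\le\tau\le1,$$
which joins $\Phi(z_1^\delta)$ to $\Phi(z_2^\delta)$. In normal coordinates at $x$, one finds that $|\dot\gamma|$ is of order $\delta$, that $\la\dot\gamma,\dot\gamma\ra=O(\delta^4)$ and that $|\nabla_{\dot\gamma}\dot\gamma|=O(\delta^3)$. By the Gauss lemma, $\dot\gamma(0)$ is orthogonal to the supergradient $\nu(z_1^\delta)$.

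Inequality \eqref{conc} with $c=0$ now gives $v\circ\gamma\le v(\gamma(0))+O(\delta^3)$. As $u(\gamma(0))=\sigma-\delta$, the curve lies in $U$. Inequality \eqref{conc} with $c>0$ then gives $v(\gamma(1))<v(\gamma(0))$. But $u=\sigma-\delta$ at both ends.
\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
If $\sigma\ge\min f$ and $f$ is admissible on $\{f\le\sigma\}$, there is a sweep of height $\sigma$.
\end{prop}

\begin{proof}
1. \emph{Reduction.} For the height $\min f$, take $u$ constant and let $Z$ consist of the initial points at which $f$ is minimal. Any sweep can be truncated to a lower height. We say that $(u',Z')$ \emph{extends} a sweep $(u,Z)$ of smaller height $\sigma$ if $u=\min(u',\sigma)$ and if $Z$ and $Z'$ agree on $\{s<\sigma\}$.

Along a chain of extensions whose heights increase to a finite limit, the functions converge uniformly. The limit is a sweep: for $Z$, take the closure of the union of the parts below the respective heights, and add the initial points required by (S1). By Zorn's lemma, it suffices to show that every sweep $(u,Z)$, of height $\sigma$ say, has an extension.

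By Lemma \ref{top}, inequality \eqref{chord} and compactness, $Z$ has a neighbourhood $V^*\subset\Lambda$ such that
\begin{equation}\label{sep}
\la\nu(z),\nu(z')\ra<1\qquad\text{for all distinct }z,z'\in V^*\text{ over the same point.}
\end{equation}

\medskip
2. \emph{Local continuation.} Fix $x_0\in\Phi(Z)$ and a chart around it. Regard $\nu$ as a covector in this chart, and put
$$G(x,z)=s(z)+\nu(z)\cdot(x-\Phi(z))+\tfrac L2|x-\Phi(z)|^2 .$$
We claim that for large $L$ there are compact neighbourhoods $V_0\subset V^*$ of $Z\cap\Phi^{-1}(x_0)$ and $O_0$ of $x_0$ with the following properties.
\begin{enumerate}
\item[(a)] $u(x)\le G(x,z)-|x-\Phi(z)|^2$ for $(x,z)$ in a neighbourhood of $O_0\times V_0$ with $x\in W$.
\item[(b)] If an interior point $z$ of $V_0$ is a local minimum of $G(x,\cdot)$, then it lies over $x$ and satisfies $s\le s_*$.
\item[(c)] $Z\cap\Phi^{-1}(O_0)$ lies in the interior of $V_0$. Either $O_0\cap T=\emptyset$, or $V_0$ is a neighbourhood of an initial point on which $\Phi$ is injective.
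\end{enumerate}
Cover $Z\cap\Phi^{-1}(x_0)$ by finitely many generating families $F$. Property (a) follows from Lemmas \ref{compare} and \ref{top} and from Taylor's formula for $F(\cdot,\eta(z))$ at $\Phi(z)$. For (b), note that \eqref{gauss} gives
$$d_zG=(d\nu-L\,d\Phi)\cdot(x-\Phi(z)).$$
A vector $(\dot x,\dot\eta)$ tangent to $\Lambda$ satisfies $d_xF_\eta(\dot x)+F_{\eta\eta}\dot\eta=0$. At a point $z$ over $x$, the Hessian of $G(x,\cdot)$ is therefore
\begin{equation}\label{hessG}
(L\,d\Phi-d\nu)\cdot d\Phi=L|\dot x|^2-F_{xx}(\dot x,\dot x)+F_{\eta\eta}\dot\eta^2 .
\end{equation}
On $P$ we have $F_{\eta\eta}\ge0$. For large $L$, a vector in the kernel of $d\nu-L\,d\Phi$ thus has $\dot x=0$, and then $\dot\eta=0$ because $d_xF_\eta\ne0$. So $d\nu-L\,d\Phi$ is invertible on a small $V_0$, and the critical points of $G(x,\cdot)$ are the points over $x$. Just beyond the focal set, $F_{\eta\eta}=-\varepsilon$ is small and negative. There is then a tangent vector with $\dot\eta=1$ and $|\dot x|=O(\varepsilon)$, on which \eqref{hessG} is negative. This proves (b). Property (c) is obtained by shrinking the neighbourhoods.

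Now let $x\in O_0\cap\Phi(Z)$. We show that \emph{the minimum of $G(x,\cdot)$ on $V_0$ equals $u(x)$ and is attained exactly at the points of $Z$ over $x$.} By (a) and (c), the minimum is $u(x)$, and every minimiser $z$ lies over $x$ and has $s(z)=u(x)$. It remains to see that $z\in Z$. This is clear if $\Phi$ is injective on $V_0$, so assume $x\notin T$. On the part of the ray just before $z$, the function $s-u\circ\Phi$ is non-negative by (a). It is non-decreasing by \eqref{sep} and (M), and it vanishes at $z$. So it vanishes identically. By (M) and \eqref{sep}, $z^\delta\in Z$ for small $\delta>0$, and hence $z\in Z$.

\medskip
3. \emph{Patching.} Choose finitely many triples $(O_j,V_j,G_j)$ as above such that the interiors of the $O_j$ cover $\Phi(Z)$. Let $V\subset V^*$ be a compact neighbourhood of $Z$ with $V\cap\Phi^{-1}(O_j)\subset V_j$ for all $j$. We take $V$ so small that $f$ is admissible on its projection to $T$ and that its points over a neighbourhood of $T$ lie in a neighbourhood of the initial points on which $\Phi$ is injective.

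By the second step and compactness, $\Phi(Z)$ has a compact neighbourhood $O\subset W$, covered by the interiors of the $O_j$, such that for $x\in O\cap O_j$ all minimisers of $G_j(x,\cdot)$ on $V_j$ are interior to $V_j$ and to $V$. By (b), they lie over $x$ and belong to $P$. Hence
$$\tilde u(x):=\min\{s(z)\mid z\in V,\ \Phi(z)=x\}=\min_{V_j}G_j(x,\cdot)\qquad\text{for }x\in O\cap O_j .$$
So $\tilde u$ is continuous on $O$, and $\nu(z)$ is a supergradient for each minimiser $z$. We have $\tilde u\ge u$, with equality on $\Phi(Z)$. The minimisers over $\Phi(Z)$ are the points of $Z$, and those over $T$ are initial.

Let $z$ be a non-initial minimiser over an interior point of $O$. Just before $z$, the function $s-\tilde u\circ\Phi$ is non-negative by definition and non-decreasing by \eqref{sep} and (M). So $z^\delta$ is a minimiser for small $\delta>0$. In particular, if $\tilde u(\Phi(z))=\sigma$, then $z^\delta$ lies over $U$, so that $z^\delta\in Z$ and $z\in Z$. An initial minimiser with $s=\sigma$ also belongs to $Z$.

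After shrinking $O$, we thus have $\tilde u>\sigma$ on $O\setminus\Phi(Z)$. Choose $\sigma'>\sigma$ smaller than the minimum of $\tilde u$ on the frontier of $O$ in $W$, and so close to $\sigma$ that $T\cap\{f\le\sigma'\}\subset O$. Put $u'=\min(\tilde u,\sigma')$ on $O$ and $u'=\sigma'$ elsewhere, and let $Z'$ be the set of minimisers with $s\le\sigma'$. The two preceding paragraphs and \eqref{sep} show that $(u',Z')$ is a sweep that extends $(u,Z)$.
\end{proof}

\subsection{Dependence on the datum}

\begin{lemma}\label{depend}
Let $(u,Z)$ and $(\hat u,\hat Z)$ be sweeps of the same height $\sigma$ for data $f\le\hat f$. If $(y,s)\in Z$, $s<\sigma$ and $\hat f=f$ near $y$, then $(y,s)\in\hat Z$.
\end{lemma}

\begin{proof}
At an interior point of $W$, the supergradients of the semiconcave function $u$ form the convex hull of the limits of its gradients \cite[Theorem 3.3.6]{CS}. These limits are zero or of the form $\nu(z)$, $z\in Z$. By Lemma \ref{top}, every supergradient $p$ therefore satisfies $\la p,p\ra\le1$.

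For $0<\varepsilon<1$, put $w=(1-\varepsilon)u+\varepsilon\min f\le u$. If $w-\hat u$ takes positive values, it has a positive maximum at a point $x\notin T$ with $\hat u(x)<\sigma$. A unit supergradient of $\hat u$ at $x$ is then a supergradient of $w$. But those satisfy $\la p,p\ra\le(1-\varepsilon)^2$. Letting $\varepsilon\to0$, we obtain $u\le\hat u$.

Let $(y,s_1)$ be the last point of $\hat Z$ on the ray from $y$, and suppose $s_1<s$. By (B), $u$ is smooth near $x=\Phi(y,s_1)$, and it touches $\hat u$ from below at $x$. If $x\notin T$, then $\nu(y,s_1)$ is the only supergradient of $\hat u$ at $x$. Whether or not $x\in T$, no other point of $\hat Z$ lies over $x$. By (B), $\hat Z$ contains later points of the ray, which is a contradiction.
\end{proof}

\section{Construction of a spacelike disc}

\subsection{Smoothing}

Let $(u,Z)$ be a sweep of height at least $b+1$, where $b>\min f$. With $K$ as in Lemma \ref{concave}, put $\chi(s)=-e^{-Ks}$.

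\begin{lemma}\label{smooth}
On a neighbourhood of $\{u\le b+\frac12\}$ there is a smooth Morse function $h$ with spatially negative Hessian such that $|\chi^{-1}(h)-u|<\frac12$, and $h=\chi(u_0)$ near $T$.
\end{lemma}

\begin{proof}
Near $T\cap U$ we have $u=u_0$, and we use $u_0$ to extend $v$ slightly across $T$. Embed $M$ in a Euclidean space, let $\pi$ be a tubular retraction, and convolve $v\circ\pi$ with a non-negative kernel of integral one and small support. The result is smooth. It is an average of the functions $x\mapsto v(\pi(x+a))$ for small vectors $a$.

On compact sets, the maps $x\mapsto\pi(x+a)$ are $C^2$-close to the identity. Applying \eqref{conc} to the images of non-timelike geodesics, we see that the average has spatially negative Hessian, uniformly for small supports. Near $T$ it converges to $v$ in the $C^2$-topology, so we can patch it with $v$ there. A $C^2$-small perturbation away from $T$ makes it a Morse function.
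\end{proof}

We call $h$ a \emph{smoothing at level $b$}. The set $D=\{h\le\chi(b)\}$ is compact.

\begin{lemma}\label{morse}
\begin{enumerate}
\item If two points of $T$ are joined by a path in $\{h<\chi(b)\}$, they are joined by a path in $T\cap\{f<b\}$.
\item If $h$ has no critical point in $D$ and $T\cap\{f\le b\}$ is an annulus, then a connected subset of $\{h=\chi(b)\}$ meets both boundary circles of this annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Riemannian gradient of $h$ that points into $W$ along $T$. A descending orbit in $D$ either leaves $W$ transversally through $T$ or converges to a critical point. The Hessian at a critical point is negative on a spacelike plane, so its index is at least two. The orbits of the second kind therefore fill finitely many immersed manifolds of dimension at most one. A generic path avoids them, and the descending flow pushes it into $T$. This proves (1). In (2), the ascending flow maps the annulus continuously into $\{h=\chi(b)\}$ and fixes its boundary.
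\end{proof}

\subsection{Existence of a critical point}

We first determine the admissible data for the metric $g_0$. Define $\zeta(t)\in(-1,1)$ by
\begin{equation}\label{slope}
f'=\frac{\zeta-\rho'}{\sqrt{1-\zeta^2}} .
\end{equation}
The right-hand side is increasing in $\zeta$, and $\xi=-(\zeta\partial_t+\partial_r)/\sqrt{1-\zeta^2}$. The eigenvalues of $S$ in the angular direction and in the timelike direction are, respectively,
$$\frac1{\rho\sqrt{1-\zeta^2}}\qquad\text{and}\qquad\frac{\zeta'}{(1-\rho'\zeta)\sqrt{1-\zeta^2}} .$$
So $f$ is admissible for $g_0$ if and only if the first exceeds the second, that is,
\begin{equation}\label{adm}
(\rho\zeta)'<1 .
\end{equation}

Fix $\alpha'\in(\alpha,1)$, and from now on let $f$ be given by $f(0)=0$ and $\zeta=\alpha\alpha't/\rho$. This function is even and increasing for $t>0$, and $f'$ tends to a constant $m>0$ as $t\to\infty$. Moreover, $(\rho\zeta)'=\alpha\alpha'<1$. After rescaling by $1/\rho(t)$, the $2$-jets of $T$ and $f$ stay in a compact set of admissible configurations that does not depend on $R$. We can therefore fix $R$ so large that $f$ is admissible for $g$ on all of $T$, with $\kappa_0\ge c_0/\rho$ for some $c_0>0$. By Lemma \ref{riccati},
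\begin{equation}\label{depth}
s_*\le f+\rho/c_0 .
\end{equation}

\begin{prop}\label{critical}
Let $(u,Z)$ be a sweep of height $b+3$ for this datum, and let $h$ be a smoothing at level $b$. If $b$ is large, $h$ has a critical point in $D$.
\end{prop}

\begin{proof}
1. Suppose that it has none, and consider the connected set given by Lemma \ref{morse}(2). Each of its points is the image of some $(y,s)\in Z$ with $|s-b|<\frac12$. For large $b$, \eqref{depth} gives
\begin{equation}\label{far}
b+3\le C_1|t(y)|,
\end{equation}
with $C_1$ independent of $b$. The points that arise from $t(y)<0$ and those that arise from $t(y)>0$ form two closed subsets, and both are non-empty. So they intersect. We obtain $(y_1,s),(y_2,s)\in Z$ over the same point, with $s<b+\frac12$ and with times $t_1=t(y_1)<0<t_2=t(y_2)$ that satisfy \eqref{far}.

\medskip
2. We raise the datum between $t_1$ and $t_2$. Consider first the limit configuration at large scale, which consists of the metric $g_0$, the boundary $\rho=\alpha t$ and the datum $mt$, for $t>0$. It has $\zeta=\alpha'$. There is a $\lambda\in(0,\frac14)$, depending only on $\alpha$, such that for every small $\varepsilon>0$ we can find a smooth non-decreasing function $\zeta$ with
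$$\zeta=-1+\varepsilon\ \text{ on }[\lambda,2\lambda],\qquad\zeta=\alpha'\ \text{ on }[\tfrac12,\infty),\qquad t\zeta'\le\tfrac1\alpha-1 .$$
It satisfies \eqref{adm}. By \eqref{slope}, it defines an admissible datum $mt+k(t)$ on $[\lambda,\infty)$, where $k$ is non-increasing and vanishes for $t\ge\frac12$. As $\varepsilon\to0$, $k'$ tends to $-\infty$ on $[\lambda,2\lambda]$. We fix $\varepsilon$ such that $k(\lambda)>C_1$.

Now put
$$\hat f(t)=f(t)+|t_i|\,k(t/t_i)\qquad\text{for }t/t_i\ge\lambda,\quad i=1,2 .$$
On $\lambda\le t/t_i\le\frac12$, the configuration rescaled by $1/|t_i|$ converges, as $b\to\infty$, to the one just constructed or to its time reverse. So $\hat f$ is admissible for large $b$. By \eqref{far}, $\hat f(\lambda t_i)>b+3$. Extend $\hat f$ smoothly to $[\lambda t_1,\lambda t_2]$ so that $\hat f>b+3$ and $\hat f\ge f$ there.

\medskip
3. Let $(\hat u,\hat Z)$ be a sweep of height $b+3$ for $\hat f$, and let $\hat h$ be a smoothing at level $b+2$. By Lemma \ref{depend}, the two rays from the first step form a path from $y_1$ to $y_2$ in $\{\hat u<b+\frac12\}$. By Lemma \ref{morse}(1), applied to $\hat h$, these points are joined by a path in $T\cap\{\hat f<b+2\}$. Such a path has to cross the circle $t=0$, where $\hat f>b+3$. This is a contradiction.
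\end{proof}

\subsection{The gradient flow}

Let $X=\nabla h$ be the \emph{Lorentzian} gradient of $h$. Its flow $\phi_\tau$ satisfies
\begin{equation}\label{flow}
\frac d{d\tau}\la d\phi_{-\tau}w,d\phi_{-\tau}w\ra=-2\Hess h\,(d\phi_{-\tau}w,d\phi_{-\tau}w).
\end{equation}
The backward flow thus keeps spacelike vectors spacelike and increases their length. It turns a small spacelike disc at a critical point into one that spans the whole interior.

\begin{prop}\label{disc}
There is a properly embedded spacelike plane $\Sigma\subset\cD$ such that $\Sigma\cap W$ is compact, $\Sigma\cap T$ is a graph over the circle $\R/\theta_0\Z$, and $|t|\le r/2+C$ on $\Sigma\cap E$.
\end{prop}

\begin{proof}
1. Let $p\in D$ be a critical point of $h$. As $\Hess_ph$ is negative on the null cone, it attains a maximum on the future unit timelike vectors. This gives a timelike eigenvector $e_0$ of the linearisation of $X$ at $p$, with eigenvalue $\lambda_0$. Let $e_1,e_2$ be an orthonormal eigenbasis of $e_0^\perp$, with eigenvalues $\lambda_1,\lambda_2$. Evaluating the Hessian on $e_i$ and on $e_0+e_i$ gives $\lambda_i<\min(0,\lambda_0)$ for $i=1,2$.

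By the strong stable manifold theorem \cite{HPS}, there is a smooth disc $\Delta$ through $p$ that is tangent to $e_0^\perp$ at $p$ and to $X$ everywhere, and whose points converge to $p$ under the flow. If it is a small round disc, it is spacelike and $X$ points strictly inwards along $\partial\Delta$.

By \eqref{flow}, $Xh=\la X,X\ra$ is positive and increasing along the backward orbits of $\partial\Delta$. So $h$ decreases along them at a definite rate. As $D$ is compact, they reach $T$ in finite time, and they do so transversally because $X$ is a positive multiple of $\xi$ on $T$. Each of them meets $\Delta$ only at its starting point, since $\Delta$ is forward invariant. Their union with $\Delta$ is therefore a compact embedded disc $\Sigma_0\subset D$ with boundary in $T$. It is spacelike by \eqref{flow}.

\medskip
2. The boundary of $\Sigma_0$ is a simple closed spacelike curve in $T$. It is transverse to the lines $\theta=\mathrm{const}$, and hence a graph. Let $\Sigma_1\subset E$ be its image under the forward flow of $\nabla\psi$. Along $T$, this annulus is spanned by two orthogonal spacelike vectors. By (E1) and the computation \eqref{flow}, it is spacelike everywhere. By (E4), it is properly embedded and satisfies the stated bound. The surfaces $\Sigma_0$ and $\Sigma_1$ lie on opposite sides of the timelike surface $T$. We can thus smooth the corner by modifying $\Sigma_1$ near $T$, and obtain a spacelike plane $\Sigma$.

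\medskip
3. It remains to show that $\Sigma_0\subset\cD$. At a point of $\Sigma_0$, the vector $X$ is spacelike or zero. So there are both future and past directed null vectors on which $dh\le0$. Along the corresponding complete null geodesics, $h$ is strictly concave and decreasing. They cannot remain in $D$, and hence they reach $T$.
\end{proof}

\section{Observers, sources and closed timelike curves}

\subsection{The domain of outer communications}

We use the following standard facts \cite[Chapters 10 and 14]{ON}.
\begin{itemize}
\item A connected spacelike hypersurface $\Sigma$ that is closed in a simply connected spacetime separates it and is acausal. Its Cauchy development $D(\Sigma)$ is open, causally convex and globally hyperbolic.
\item The Cauchy horizon $H^+(\Sigma)$ is closed and is the boundary of $D^+(\Sigma)$ in $I^+(\Sigma)$. Each of its points is the future endpoint of a past inextendible null geodesic in $H^+(\Sigma)$, called a generator. The timelike future of $H^+(\Sigma)$ does not meet the closure of $D^+(\Sigma)$.
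\item If a null geodesic starts on a spacelike curve and none of its points is timelike related to that curve, then it is normal to the curve and has no focal point. Under the null energy condition, a complete normal null geodesic with negative initial expansion has a focal point.
\end{itemize}

\begin{theorem}\label{main}
The domain of outer communications $\cD$ of an open universe is globally hyperbolic, with Cauchy surface diffeomorphic to $\R^2$. In particular, no closed causal curve of $M$ meets $\cD$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be as in Proposition \ref{disc}. It cuts $E$ and $T$ into connected future and past parts $E^\pm$ and $T^\pm$. We show that $H^+(\Sigma)$ does not meet $E$.

\medskip
1. No generator of $H^+(\Sigma)$ stays in $E$. Otherwise, (E3) gives $t\to-\infty$ and $t\le-\frac23r+C'$ along it. It then enters the set $E\cap\{t<-r/2-C\}$. This set is connected, disjoint from $\Sigma$, and contains the far past of $T$. So it lies on the past side of $\Sigma$, whereas the generator lies on the future side.

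\medskip
2. Suppose that $H^+(\Sigma)$ meets $E$. By the first step, it meets $T^+$. Let $y$ be a point of $H^+(\Sigma)\cap T$ at which $t$ is minimal. Following the lines $\theta=\mathrm{const}$ upwards from $\Sigma$, we see that all points of $T^+$ with $t<t(y)$ lie in $D^+(\Sigma)$. Hence an arc of the circle $t=t(y)$ around $y$ lies in the closure of $D^+(\Sigma)$.

No point of the generator through $y$ lies in the timelike past of this arc. The generator is therefore normal to the arc and has no focal point. If its past direction at $y$ points out of $W$, it stays in $E$ by (E1), which contradicts the first step. If it points into $W$, its initial expansion is negative by (E2), and it has a focal point. This is again a contradiction.

\medskip
3. As $E^+$ is connected and meets $D^+(\Sigma)$, it is contained in $D^+(\Sigma)$. The same argument applies to $E^-$, and so $E\subset D(\Sigma)$. By causal convexity, $\cD\subset D(\Sigma)$. Thus $\cD$ is an open, causally convex subset of $D(\Sigma)$ that contains $\Sigma$. It is therefore globally hyperbolic with Cauchy surface $\Sigma$. A closed causal curve that meets $\cD$ would be contained in it.
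\end{proof}

An observer outside the source can thus never receive a signal before sending it. This remains true if the signal is relayed by other observers anywhere in $M$. By contrast, for the singular sources in \cite{BM}, the relays have to keep a certain distance from the particles. The next corollary shows that such sources cannot be smoothed on a scale below their CTC radius.

\begin{cor}
If the metric of an open universe is the spinning cone \eqref{spin} on all of $E_0$, then $R_0>|r_0|$.
\end{cor}

\begin{proof}
The outgoing radial null lines from the circle $\{t=0,\ r=R_0\}$ stay in $E_0$ and reach $E$ in both time directions. So this circle lies in $\cD$, and it must be spacelike.
\end{proof}

\subsection{Periodic and stationary sources}

We call an open universe \emph{periodic} if $\beta=0$ and if there is a properly discontinuous isometric action of $\Z$ on $M$ whose generator acts on $E_0$ by $t\mapsto t+t_0$, $t_0>0$. This includes stationary universes whose Killing flow is proper, even if the Killing field is not timelike inside the source.

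\begin{prop}\label{periodic}
A periodic open universe is globally hyperbolic.
\end{prop}

\begin{proof}
We show that $\cD=M$. The cylinder $T'=\{r=R\}$, the region $W'=M\setminus\{r>R\}$ and the set $\cD$ are invariant under $\Z$, and $\cD$ contains $\{r\ge R\}$. For $x\in\cD\cap W'$, put
$$\tau(x)=\inf\{t(y)\mid y\in T',\ x\in I^-(y)\}.$$
This number is finite, because $x$ also lies in the future of a point of $T'$ and $\cD$ contains no CTCs. The function $\tau$ is non-decreasing along causal curves, and the generator of $\Z$ increases it by $t_0$.

It is bounded above on the compact set $\Sigma\cap W'$ and on $T'\cap J^-(\Sigma)$. Every causal curve from $W'$ to $\Sigma$ meets one of these two sets. Hence $\tau$ has an upper bound $\tau_0$ on $\cD\cap W'\cap J^-(\Sigma)$.

Each point of $\cD\cap W'$ has a translate with $\tau_0<\tau\le\tau_0+t_0$. This translate lies in $J^+(\Sigma)\cap J^-(\Gamma)$, where $\Gamma$ is the circle $t=\tau_0+2t_0$ in $T'$. By Theorem \ref{main}, this is a compact subset of $\cD$. As the action is properly discontinuous, $\cD\cap W'$ is closed. So $\cD$ is open and closed in $M$.
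\end{proof}

For stationary sources, we obtain the inequality between periods and lengths that appears in the criterion for global hyperbolicity in \cite{BM}. Here it is a consequence of the energy condition, and completeness need not be assumed.

\begin{cor}
Let $ds_0^2$ be a Riemannian metric, $N$ a positive function and $\omega$ a $1$-form on $\R^2$. Suppose that
$$g=N^2\big(ds_0^2-(dt+\omega)^2\big)$$
on $\R\times\R^2$ satisfies the weak energy condition and is asymptotically conical, in the sense of Definition \ref{open} with $\beta=0$, outside a compact subset of $\R^2$. Then $g$ is globally hyperbolic. There is a function $F$ on $\R^2$ such that $\omega+dF$ has $ds_0$-norm less than one everywhere. In particular, every non-constant loop $\gamma$ in $\R^2$ satisfies $\big|\int_\gamma\omega\big|<\ell_0(\gamma)$, where $\ell_0$ is the length for $ds_0$.
\end{cor}

\begin{proof}
The Riemannian metric $N^2(ds_0^2+(dt+\omega)^2)$ is complete. The squared speed of a $g$-geodesic $c$ in this metric is $\la\dot c,\dot c\ra+2\la\dot c,\partial_t\ra^2/N^2$. It is bounded, because both products are conserved and $N$ is bounded away from zero. So $g$ is geodesically complete, and Proposition \ref{periodic} applies. The spacelike Cauchy surface $\Sigma$ meets each orbit of $\partial_t$ exactly once and transversally. It is thus a graph $t=F$, and the condition that this graph be spacelike is the bound on $\omega+dF$.
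\end{proof}

\section{Outlook and conclusions}

We have shown that smooth matter with non-negative energy density cannot provide an outside observer in an open (2+1)-dimensional universe with a time machine. The existence of a spacelike slice, which earlier arguments either assumed or obtained from a symmetry, follows from completeness, the energy condition and the geometry at infinity.

None of these three hypotheses can be dropped. The spinning cone is incomplete. Filling it in smoothly inside its CTC radius must violate the energy condition. The examples of \cite{Na} have no conical end. Simple connectivity enters only in Theorem \ref{main} and its consequences, and the restriction to dimension three enters through \eqref{wec} and Lemma \ref{riccati}.

For a source that is not periodic, our argument does not show that $\cD=M$, and it gives no information about CTCs outside $\cD$. It would be interesting to know whether the dominant energy condition excludes horizons altogether. A second question concerns a negative cosmological constant, where one would like to remove the symmetry from the theorem of \cite{Ra}. In that setting, the null energy condition still keeps $a_\pm$ positive in Lemma \ref{riccati}, but the bound on the focal distance and the concavity in spacelike directions are lost.

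\end{document}
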